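# The critical information rate for anticontrol of extinction in a prey-predator system

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when proportional pulses on the predator can prevent its extinction in the discrete logistic prey-predator system with prey parameter $a=4$. For $d\le 4/3$, no pulses can do so. For $4/3<d<4$, the answer depends on the information available to the controller, and the critical rate $I(d)>0$ is found exactly. Below this rate, the predator dies out from a set of initial states of positive area, whatever the pulse amplitudes. In particular, every schedule fixed in advance fails. Above this rate, arbitrarily small pulses keep both species above a common positive level, eventually, from every initial state. At $d=3.5$, one bit per 380 generations is enough. All results are proved analytically.

## 1. Introduction

Discrete prey-predator systems can lose a species through their own oscillations (see e.g. [1, 3, 4]). The model considered here goes back to Maynard Smith [2]:

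$$x_{n+1}=ax_n(1-x_n)-bx_ny_n,\qquad y_{n+1}=dx_ny_n,\tag{1}$$

where $x_n$ and $y_n$ are the prey and predator densities and $a,b,d>0$.

Danca, Fečkan, Kuznetsov and Chen [1] observed numerically that, for $a=4$ and $d=3.5$, the predator vanishes after a long chaotic transient. As a remedy they used the pulses of Güémez and Matías [5], removing a fixed fraction of the predators in each generation. They located the Neimark-Sacker bifurcation of the pulsed system and computed persistent orbits from a chosen initial state.

Here the anticontrol problem is solved for all initial states and all $0<d<4$. Fixed pulses never protect all states. For $d>4/3$, small state-dependent pulses do, and the least information rate they require is an explicit number $I(d)$.

Extinction on a set of positive area is what the theory of riddled basins predicts for a constant pulse [6]. Steering chaotic orbits by small perturbations is also classical [7], and has been used numerically against extinction [8]. Measuring information by counting control sequences comes from invariance entropy [9]. The closest results are those of Kawan and Da Silva [10] and Kawan [11], who bound the data rate from below by an escape rate for compact hyperbolic or partially hyperbolic sets. In [11] the bound is shown to be attained in two extreme cases: attractors, and sets without intrinsic instability.

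The present threshold lies strictly between those extremes, and the hypotheses of [10, 11] fail. The map folds, the admissible initial states do not form a compact set, and the control vanishes with $y$, so it acts with unbounded delay.

Section 2 introduces $I(d)$, and Section 3 states the two main theorems. A discussion follows, and the longer proofs are in the Appendix.

## 2. System dynamics

Set $a=4$ and replace $y$ by $by/4$. If a fraction $\gamma_n\in[0,1)$ of the predators is removed in generation $n$, then

$$x_{n+1}=4x_n(1-x_n-v_n),\qquad y_{n+1}=dx_nv_n,\qquad v_n=(1-\gamma_n)y_n.\tag{2}$$

The sequence $(\gamma_n)$ is called a *schedule*. For $d<4$, the triangle $\mathcal D=\{x>0,\ y>0,\ x+y<1\}$ is forward invariant, because

$$1-x_{n+1}-y_{n+1}=(1-2x_n)^2+(4-d)x_nv_n.$$

Initial states are always taken in $\mathcal D$, and $\log$ denotes the logarithm to base 2.

### 2.1 Predator-free regime

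On the line $y=0$, the substitution $x=\sin^2\pi\theta$ turns the prey dynamics into $\theta\mapsto2\theta$. A rare predator is multiplied in $n$ steps by $d^nP_n(\theta)$, where

$$P_n(\theta)=\prod_{k<n}\sin^2(2^k\pi\theta).$$

Let $J$ run over the dyadic intervals of length $2^{-n}$ in $[0,1]$. For $t\ge0$ and $d>4/3$, define

$$Z_n(t)=2^{-n}\sum_J\max_JP_n^t,\qquad p(t)=\lim_{n\to\infty}\frac{\log Z_n(t)}n,\qquad I(d)=\sup_{t\ge0}\{-t\log d-p(t)\}.\tag{3}$$

The limit exists by submultiplicativity. Up to normalization, $p$ is the Thue-Morse pressure. In this notation, Baake, Gohlke, Kesseböhmer and Schindler [12, Theorem 1.1] prove that, for $4/3<d\le4$,

$$\dim_H\{\theta:\ n^{-1}\log P_n(\theta)\to-\log d\}=\max\{1-I(d),0\},\tag{4}$$

and that this dimension is less than 1 when $d<4$.

**Proposition 1.** *Let $d>4/3$.*

*(i) The supremum in (3) is attained. The function $I$ is continuous and nonincreasing, with $0<I(d)<1$ for $d<4$ and $I(d)=0$ for $d\ge4$.*

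*(ii) $I(d)\le(2-\log d)^2/(8\log d)$ for $2\le d\le4$.*

*(iii) $(1+\lambda)I(2^\lambda d)\le I(d)$ for all $\lambda\ge0$.*

*(iv) Let $d\le4$ and $\epsilon>0$. For all large $N$, there are at least $2^{N(1-I(d)-\epsilon)}$ binary words $\omega$ of length $N$, each beginning with $010$, such that $|\log P_N(\theta)+N\log d|\le\epsilon N$ whenever the expansion of $\theta$ begins with $\omega010$.*

*Proof.* See Appendix A. ∎

### 2.2 Unavoidable extinction

**Proposition 2.** *If $d\le4/3$, then $y_n\to0$ for every schedule and every initial state.*

*Proof.* As in Gelfond's estimate for $P_n$ [13], use $x_n^2x_{n+1}=4x_n^3(1-x_n-v_n)\le\frac{27}{64}(1-v_n)^4$. Then $V_n=x_ny_n^3$ satisfies $V_{n+1}\le(1-v_n)^4V_n$, so either $V_n\to0$ or $v_n\to0$. Since $y_{n+1}^3\le d^3V_n$ and $y_{n+1}\le dv_n$, the claim follows. ∎

## 3. Sustaining the predator population

A *controller* is a set $\mathcal U$ of schedules, from which one is selected according to the state. Let $\mathcal U_n$ be the set of their initial segments of length $n$. The *rate* of the controller is

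$$R(\mathcal U)=\limsup_{n\to\infty}\frac1n\log\#\mathcal U_n.$$

A device that has received at most $Rn+o(n)$ bits by generation $n$ has rate at most $R$. A schedule fixed in advance has rate 0.

### 3.1 Extinction below the critical rate

**Theorem 1.** *Let $4/3<d<4$ and $R(\mathcal U)<I(d)$. There are $\delta>0$ and a set $\mathcal E\subset\mathcal D$ of positive area such that $y_n\le2^{-\delta n}$ for all $n$, all initial states in $\mathcal E$ and all schedules in $\mathcal U$. The share of $\mathcal E$ in the strip $2^{-2L-1}\le y\le2^{-2L}$ tends to 1 as $L\to\infty$.*

*Proof.* See Appendix B. ∎

**Remark 1.** The theorem covers the predator pulses of [1] with any amplitude and any period. The persistent orbits computed there therefore coexist with a set of positive area on which the predator still dies out.

### 3.2 Anticontrol above the critical rate

**Theorem 2.** *Let $4/3<d<4$, $R>I(d)$ and $0<\bar\gamma<1$. There are $\eta>0$ and a controller $\mathcal U\subset[0,\bar\gamma]^{\mathbb N}$ with $R(\mathcal U)\le R$ such that, for every initial state in $\mathcal D$, some schedule in $\mathcal U$ gives*

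$$\liminf_{n\to\infty}\min\{x_n,y_n\}\ge\eta.$$

*Each schedule equals a fixed constant $\gamma_*$ in all but $O(\log n)$ of the first $n$ generations.*

*Proof.* See Appendices C–E. ∎

The mechanism is as follows. A change of pulse moves the prey by $O(y)$, and becomes visible about $\log(1/y)$ generations later. It thus selects future binary digits of $\theta$. Holding the decay of the predator to $2^{-\lambda}$ per generation costs $I(2^\lambda d)$ bits per digit. Meanwhile the delay grows, so $1+\lambda$ digits must be fixed per generation. By Proposition 1(iii), the total never exceeds $I(d)$.

For $d=3.5$, Proposition 1 gives $0<I(d)<0.0026<1/380$.

## Conclusion and discussion

For $a=4$ and $d<4$, pulses on the predator can prevent extinction from all initial states exactly when $d>4/3$. The infimum of the sufficient rates is then $I(d)$, whatever positive bound is imposed on the amplitudes. By (4), this is the codimension of the set of prey states along which a rare predator has zero growth exponent.

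The controller of Theorem 2 selects its schedule from exact knowledge of the state, and is obtained by an existence argument. Noise, pulses on the prey, the case $a<4$ and the borderline rate $R=I(d)$ are not treated. Nor is it proved that almost every uncontrolled orbit loses the predator.

## Appendix

The letters $c$ and $C$ denote positive constants that may change from line to line.

### A. Proof of Proposition 1

(i) The function $p$ is convex. Jensen's inequality and $\int_0^1\log\sin^2\pi\theta\,d\theta=-2$ give $-2t\le p(t)\le0$. So $p$ is continuous, and $I(d)=0$ for $d\ge4$. Since $P_n(1/3)=(3/4)^n$, the expression maximized in (3) is at most $1-t\log(3d/4)$. Hence the supremum is attained and is less than 1. As a finite convex function of $\log d$, $I$ is continuous. Positivity follows from the statement after (4).

(ii) Let $0\le\beta\le1$, $t=(\beta+\beta^2)/2$ and $\alpha=\beta-t\geq0$. Write $x=e^r/(2\cosh r)$. Concavity of $\tanh$ on $[0,\infty)$ gives $\cosh\beta r\ge(\cosh r)^{\beta^2}$, so

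$$\tfrac12\big(x^\beta+(1-x)^\beta\big)=2^{-\beta}\frac{\cosh\beta r}{(\cosh r)^\beta}\ge2^{-\beta}\big(4x(1-x)\big)^\alpha.$$

The two preimages of a point under doubling have prey values $x$ and $1-x$. Thus the transfer operator with weight $x^t$ multiplies the function $x^\alpha$ by at least $2^{-\beta}$. Therefore $Z_n(t)\ge\int P_n^tx^\alpha d\theta\ge c2^{-\beta n}$, and

$$p(t)\ge-\beta\ge t^2-2t\qquad(0\le t\le1).\tag{A.1}$$

Expanding the product gives $\int P_n=2^{-n}$. Bernstein's inequality gives $Z_n(1)\le\int P_n+2^{-n}\int|P_n'|\le(1+2\pi)2^{-n}$. Hence $p(1)=-1$. Also $p(t)\ge-t$ for $t\ge1$, by Jensen's inequality. For $d\ge2$, it therefore suffices to maximize $\beta-\frac12(\beta+\beta^2)\log d$, which yields (ii).

(iii) Put $D=2^\lambda d$, and let $t$ attain $I(D)$. Then $I(d)\ge I(D)+t\lambda$, so it is enough to show $I(D)\le t$. This is clear for $t\ge1$. For $t<1$, the value $p(1)=-1$ gives $-\log D\le I(D)-1$. By (A.1),

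$$I(D)\le t(I(D)-1)+2t-t^2,$$

which rearranges to $I(D)\le t$.

(iv) Fix a small $\delta>0$. By (4), for some $m$ the set

$$B=\{\theta:\ |\log P_n(\theta)+n\log d|\le\delta n\text{ for all }n\ge m\}$$

is nonempty and has dimension greater than $1-I(d)-\delta$. For all large $n$, it meets at least $2^{n(1-I(d)-2\delta)}$ dyadic intervals of length $2^{-n}$.

Let $\theta\in B$, and let $\theta'$ have the same first $n$ digits, followed by $010$. Comparing consecutive products shows that every factor of $P_n(\theta)$ is at least $2^{-3\delta n}$. Hence, for $k\le(1-2\delta)n$, the $k$-th factors for $\theta$ and $\theta'$ have ratio $1+O(2^{-\delta n/2})$. For the other $k<n$, one has $\operatorname{dist}(2^k\theta',\mathbb Z)\ge\frac15\operatorname{dist}(2^k\theta,\mathbb Z)$. So the factor for $\theta'$ lies between $1/25$ of that for $\theta$ and 1.

Consequently $\log P_n(\theta')=-n\log d+O(\delta n)$. Prefixing $010$ adds three factors, of total logarithm $O(\delta n)$. Take $N=n+3$ and $\delta\ll\epsilon$. ∎

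### B. Proof of Theorem 1

Fix $R$ with $R(\mathcal U)<R<I(d)$, so that $\#\mathcal U_n\le C2^{Rn}$. Choose $t>0$, then $N$, then $0<\delta<1/2$, such that

$$t\log d+t\delta+N^{-1}\log\big(2^tZ_N(t)\big)<-R-\delta.\tag{B.1}$$

Put $A=9(R+2)/\delta$. For large $L$, write $\bar n=n+L$ and consider initial states in

$$K=[1/L,\,1-1/L]\times[2^{-2L-1},\,2^{-2L}].$$

Call a time $n$ *deep* if $(1-2x_n)^2\le\sqrt{y_n}$. For a given schedule, let $\tau$ be the first $n$ at which one of the following holds:

- (a) $y_n>2^{-\delta\bar n}$, or $n$ is deep and $y_n>2^{-\delta\bar n-5}$;
- (b) $|1-2x_n|<2^{-A\bar n}$.

**Jacobians.** Since $x_{n+1}/4+y_{n+1}/d=x_n(1-x_n)$, each step is injective on either side of $x=1/2$. Its Jacobian for the measure $\mu=dx\,dy/(y\sqrt{x(1-x)})$ is

$$\frac{4|1-2x_n|\sqrt{x_n(1-x_n)}}{\sqrt{x_{n+1}(1-x_{n+1})}}\ge\frac{2|1-2x_n|}{\sqrt{(1-2x_n)^2+4y_n}}.$$

For $n<\tau$, this is at least $2^{1-A\bar n}$ at deep times and at least $2(1+4\sqrt{y_n})^{-1/2}$ at other times. The product of the factors $1+4\sqrt{y_n}$ is bounded.

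**Deep times are sparse.** Let $k<\tau$ be deep. Then $1-x_{k+1}\le5\sqrt{y_k}$ and

$$x_{k+2+i}\le20\cdot4^i\sqrt{y_k}\le2^{-\delta\bar k/5}\qquad(0\le i\le\delta\bar k/8).$$

None of these times is deep or equal to $\tau$; the extra factor $2^{-5}$ in (a) covers the times $k+1$ and $k+2$. At the end of this passage, $y\le2^{-c\bar k^2}$. Afterwards $y$ grows by at most a factor 4 per step.

If a later time $n\le\tau$ satisfies (a), or is deep with $n<\tau$, then $y_n\ge2^{-4A\bar n}$. This forces $\bar n\ge c\bar k^2$. In every case, $\bar\tau\ge(1+\delta/8)\bar k$. The Jacobian of the first $n=\tau$ steps is therefore at least

$$2^{n-C\sqrt{\bar n}}\ \text{ in case (a)},\qquad 2^{n-A\bar n/(1+\delta/8)-C\sqrt{\bar n}}\ \text{ in case (b)}.\tag{B.2}$$

**Case (b).** Since $x_k\ge4^{k-n}x_n$, the number $\log y_n$ lies in an interval of length $C(n+1)^2$ determined by the schedule and $L$. So the states reached at time $n$ lie in a set of measure at most $C(n+1)^22^{-A\bar n}$. Summing over the $2^n$ itineraries relative to $x=1/2$, and using (B.2), gives

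$$\mu\{\tau=n,\ \text{(b)}\}\le2^{-(R+1)\bar n}.$$

**Case (a).** For an itinerary $\omega$ of length $N$, let $S_\omega>0$ be the maximum of $x_0\cdots x_{N-1}$ over the closed set of predator-free orbits with that itinerary. These sets correspond to the dyadic intervals of length $2^{-N-1}$ in $[0,1/2]$. By symmetry, $\sum_\omega S_\omega^t\le2^NZ_N(t)$.

By compactness, if $L$ is large, then on any block of $N$ steps before $\tau$ with itinerary $\omega$, the product of the $x_k$ is at most $2S_\omega$. Condition (a) requires $d^nx_0\cdots x_{n-1}\ge2^{L-\delta n}$. By Markov's inequality and (B.1), the number of possible itineraries of length $n$ is at most

$$C\big(d^n2^{\delta n-L}\big)^t\big(2^{t+N}Z_N(t)\big)^{n/N}\le C2^{\,n-tL-(R+\delta)n}.$$

At time $n$, one has $2^{-5}<2^{\delta\bar n}y_n\le2^3$, a region of bounded $\mu$-measure. Hence

$$\mu\{\tau=n,\ \text{(a)}\}\le C2^{-tL-(R+\delta)n+C\sqrt{\bar n}}.$$

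The event $\tau=n$ depends only on the first $n$ pulses. Multiply both bounds by $\#\mathcal U_n$ and sum over $n$. The states of $K$ with $\tau<\infty$ for some schedule then have $\mu$-measure tending to 0 as $L\to\infty$. Since $dx\,dy/y\le\mu$, their share of the area of the strip also tends to 0. ∎

### C. Kicks and an auxiliary map

Choose $0<\gamma_*<\bar\gamma$ so small that $d_*=(1-\gamma_*)d$ satisfies $d_*>4/3$ and $I(d_*)<R$. For numbers $s_n\in[-\sigma,\sigma]$, called *kicks*, put $s_{-1}=0$ and

$$1-\gamma_n=(1-\gamma_*)\frac{1+s_n}{1+s_{n-1}},\qquad w_n=\frac{(1-\gamma_*)y_n}{1+s_{n-1}}.$$

For small $\sigma$, one has $\gamma_n\in[0,\bar\gamma]$ and $w_n\le y_n$, and (2) becomes

$$x_{n+1}=4x_n\big(1-x_n-(1+s_n)w_n\big),\qquad w_{n+1}=d_*x_nw_n.\tag{C.1}$$

Write $d$ for $d_*$ from now on. It suffices to bound $\liminf w_n$ from below uniformly, since the second equation then bounds $x_n$.

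Call $q_n=\sqrt{w_n}$ the *height* and $\ell_n=\log(1/w_n)$ the *depth*. Since $x_{i+1}\le4x_i$,

$$\ell_n\le\ell_k+(n-k)\big(2(n-k)+\log(1/x_n)\big)\qquad(k\le n).\tag{C.2}$$

**Constants.** Fix a small $\epsilon>0$ with $2^{-\epsilon}d>4/3$, and put

$$\lambda_0=\log(4/d),\qquad\lambda_j=\max\{\lambda_0-j\epsilon^2,-\epsilon\},\qquad I_j=I(2^{\lambda_j}d).$$

There are finitely many values $\lambda_j$. Choose $N$ so that Proposition 1(iv), with tolerance $\epsilon^2$, holds for every $2^{\lambda_j}d$, and call the word sets $W_j$. Then choose $q_0$ sufficiently small, and finally $q_1\ll q_0$.

**The auxiliary map.** Write $x=\sin^2\pi\theta$ with $\theta\in\mathbb R$, and put

$$r(\theta)=\operatorname{dist}(\theta,\tfrac14\mathbb Z),\qquad\rho(\theta)=\operatorname{dist}(\theta,\tfrac14\mathbb Z\setminus\mathbb Z).$$

Suppose $q\le q_0$ and $\rho\ge\sqrt q/2$, and let $u=(1+s)q^2$. The first equation of (C.1) becomes $\theta'=2\theta+E$, where $E$ is the branch, vanishing at $u=0$, of

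$$\sin\pi(2\theta+E)=\sin2\pi\theta\,\sqrt{1-u/\cos^2\pi\theta}.$$

Differentiation gives

$$|\partial_uE|=\frac{|\sin\pi\theta|}{\pi\sqrt{\cos^2\pi\theta-u}\,\sqrt{\cos^22\pi\theta+4u\sin^2\pi\theta}}.\tag{C.3}$$

As $u\ll\rho^2$, it follows that $E=O(q^2/\rho)$, $\partial_\theta E=O(q^2/\rho^2)$ and $\partial_qE=O(q/\rho)$.

Take a Lipschitz cutoff $\chi$ equal to 0 on $[0,1/2]$ and to 1 on $[1,\infty)$. Then $\tilde E=\chi(\rho/\sqrt q)E$ is $O(q^{3/2})$ and has local Lipschitz constant $O(\sqrt q)$. On $\mathbb R\times[0,q_0]$, define

$$\Phi_s(\theta,q)=\Big(2\theta+\tilde E,\ \min\{q_0,\sqrt d\,q|\sin\pi\theta|\}\Big).$$

A step of $\Phi_s$ is *genuine* if $\rho(\theta)\ge\sqrt q$ and the minimum equals its second term. A genuine step is a step of (C.1).

The next lemma uses the classical semiconjugacy to the doubling map.

**Lemma 1.**

*(a) Every auxiliary orbit, with any kicks, has a shadow $\xi=\lim2^{-k}\theta_k$, and $|\theta_k-2^k\xi|\le q_k$.*

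*(b) If two orbits have equal heights at some time and are not kicked from then on, then $\Delta\theta_{k+1}=(2+O(\sqrt{Q_k}))\Delta\theta_k$ from then on. Here $Q_k$ is the larger of their heights.*

*(c) Put $a_m=q_m$ and $a_{k+1}=\sqrt d\,a_k|\sin2^k\pi\xi|$. If $\sum_{m\le k<T}\sqrt{a_k}/r(2^k\xi)\le q_0$, then the steps at times $m\le k<T$ are genuine, and $a_k/2\le q_k\le2a_k$ for $m\le k\le T$.*

*Proof.* (a) Since $\sqrt d<2$,

$$\sum_{j\geq0}2^{-j-1}|\tilde E_{k+j}|\le C\sqrt{q_0}\,q_k\sum_{j\geq0}(\sqrt d/2)^j\le q_k.$$

(b) If $|\Delta q|\le|\Delta\theta|$, the Lipschitz bound gives the stated expansion. Also $|\Delta q'|\le(\sqrt d+2\pi q_0)|\Delta\theta|\le|\Delta\theta'|$, so the condition persists.

(c) Use induction on $k$. If $q_k\le2a_k$, then (a) gives $r(\theta_k)\ge r(2^k\xi)/2\ge\sqrt{q_k}$, and the step is genuine. The ratio $q_k/a_k$ is multiplied by $1+O(a_k/r(2^k\xi))$, and these errors have a small sum. ∎

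Consider a last kick $s$, at a time $n$ with $\rho(\theta_n)\ge\sqrt{q_n}$. It does not affect $q_{n+1}$. By (C.3), there is a number $\kappa$ such that

$$\kappa\le|\partial_s\theta_{n+1}|\le2\kappa,\qquad cq_n^2|\sin\pi\theta_n|\le\kappa\le Cq_n^{3/2}.\tag{C.4}$$

By Lemma 1, the shadow $\xi(s)$ is continuous and strictly monotone.

Finite sets of kicks will be chosen by the standard random covering argument.

**Lemma 2.** *If $M$ sets each have probability at least $u$, then some set of at most $1+u^{-1}\ln M$ points meets all of them.*

*Proof.* With $k>u^{-1}\ln M$ independent samples, the probability of missing one of the sets is at most $Me^{-uk}<1$. ∎

### D. Preparing the orbit

Call a state *$T$-ready* if, when it is placed at time $T/4$, its unkicked orbit under (C.1) satisfies

$$|\ell_k-\lambda_0k|\le\epsilon^2T,\qquad r(\theta_k)\ge T^{-3}\qquad(T/4\le k\le T).\tag{D.1}$$

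Put $T(n)=4N\lceil2^{\sqrt n}\rceil$.

**Lemma 3.** *There are sets $\mathcal L_n$ of at most $CT(n)$ kicks with the following property. If an unkicked orbit has $\liminf q_k<q_1^{10}$, then for infinitely many $n$, one kick from $\mathcal L_n$ at time $n$ brings it to a $T(n)$-ready state at time $T(n)/4$.*

*Proof.* **Step 1: a crude bound.** On the unkicked orbit, $1-x_k-w_k\ge(4/d-1)w_k$ for $k\ge1$. So $x_k\le1/2$ implies $x_{k+1}\ge cx_k$. If $x_k>1/2$, then (C.2) gives $x_{k+1}\ge cw_k\ge2^{-Ck^2}$, with $C$ depending on the initial state. Hence $\log(1/x_n)=O(n^2)$ and $\ell_n=O(n^3)$. In particular,

$$x_n,\,w_n\ge2^{-n^4}\quad\text{for all large }n.\tag{D.2}$$

**Step 2: suitable times.** Define two kinds of time.

- A *corner* is a time $n$ with $q_n\le4\sqrt{q_1}$ and $x_n\le q_n^{1/5}$.
- A *window* is a time $n$ with $q_n\le q_1$ such that $q_k\le\sqrt{q_n}$ and $r(\theta_k)\ge q_k^{1/8}$ for $n\le k\le n+4\log(1/q_n)$.

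There are infinitely many corners or windows. To see this, suppose there are finitely many corners. If $q_k\le\sqrt{q_1}$ and $r(\theta_k)<q_k^{1/8}$, then $x_k$ is close to $0$, $1$ or $1/2$. Accordingly $k$, $k+1$ or $k+2$ is a corner, since at that time $x\le Cq_k^{1/4}$ and $q_k/2\le q\le4q_k$. So for large $n$, only the height conditions of a window need checking.

If eventually $q_k\le q_1$, then infinitely many $n$ satisfy $\sup_{k\ge n}q_k\le2q_n$, and these are windows.

Otherwise, infinitely many $n$ begin an excursion below $q_1$ that goes below $q_1^{10}$. Heights at most double in one step, so each such excursion lasts at least $9\log(1/q_1)$ steps. If $q_n\ge q_1^2$, then $n$ is a window. If $q_n<q_1^2$, then $x_n\le4x_{n-1}\le4q_n^2/q_1^2\le4q_n$, so $n$ is a corner.

**Step 3: growth of the kicked segment.** Let $n$ be a corner or window satisfying (D.2), and let the kick at time $n$ range over $[-\sigma,\sigma]$. Let $h_k$ be the width in $\theta$, and $Q_k$ the largest height, of the resulting auxiliary curve at time $k$. The claim is that there is $m$ with $n<m\le Cn^4$ such that all steps before $m$ are genuine and

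$$\sum_{n<k<m}\sqrt{Q_k}\le1,\qquad Q_m\le h_m^5,\qquad h_m\ge q_n^3,\tag{D.3}$$

with $h_m\to0$ uniformly as $q_1\to0$.

At a corner, take $0<\theta_n\le q_n^{1/10}$ and $m=n+\lfloor\log(q_n^{1/20}/\theta_n)\rfloor$. Up to time $m$, one has $0<\theta_k\le q_n^{1/20}$. So heights are multiplied by at most $2\pi q_n^{1/20}$ in each of at least $\frac1{20}\log(1/q_n)-1$ steps. By (C.3) and Lemma 1(b),

$$h_m\asymp2^{m-n}q_n^2\theta_n\asymp q_n^{41/20}.$$

This proves the claim for corners.

At a window, let $m$ be the first $k>n$ with $h_k\ge q_k^{1/6}$, where $q_k$ refers to the unkicked orbit. Since $h_{n+1}\ge q_n^3$ and $h_{k+1}\ge1.9h_k$, this happens inside the window. For $n<k<m$, one has $h_k/r(\theta_k)\le h_k^{1/4}$, and these numbers have a small geometric sum. Hence $Q_k\le2q_k$ up to time $m$, and the steps are genuine. Also $\sum\sqrt{Q_k}\le Cq_n^{1/4}\log(1/q_n)$ and $Q_m\le2h_m^6$. Finally, $h_m\le3h_{m-1}\le3q_1^{1/12}$, unless $m=n+1$, when (C.4) applies. This proves the claim for windows.

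**Step 4: many kicks are good.** By the theorems of Birkhoff, Borel-Cantelli and Egorov, there is a closed 1-periodic set $G_0$, of measure at least $1/2$ per period, on which

$$j^{-1}\log P_j(\zeta)\to-2\ \text{ uniformly},\qquad r(2^j\zeta)\ge c(j+1)^{-2}\quad(j\ge0).$$

Put $h=h_m$ and $j_0=\lceil\log(4/h)\rceil$. By Lemma 1(a), the values $\zeta=2^m\xi(s)$ fill an interval of length between $h/2$ and $2h$. Let $G$ consist of those $\zeta$ for which $2^{j_0}\zeta\in G_0$ and $r(2^j\zeta)\ge h^{3/2}$ for all $j<j_0$. Then

$$|G|\ge h/8-Cj_0h^{3/2}\ge h/10.$$

For $\zeta\in G$, one has $a_k\le8h^4$ up to time $m+j_0$. Since $d<4$, the sum in Lemma 1(c), with $T=\infty$, is at most $Ch^2(j_0h^{-3/2}+1)\le q_0$. These orbits are therefore genuine forever, and $\sum_{k>n}\sqrt{q_k}$ is uniformly bounded.

For two such kicks, Lemma 1(b) and (D.3) give

$$|\zeta-\zeta'|\le C2^{m-n}\kappa|s-s'|\le Ch|s-s'|.$$

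So these kicks have measure at least a constant $c>0$.

At time $m+j_0=O(n^4)$, their prey density is bounded below. By (C.2) and (D.2), their depth there is $O(n^8)=o(T(n))$. The properties of $G_0$ and Lemma 1(c) now give (D.1) for $T=T(n)$ and large $n$, with a factor 2 to spare in both inequalities.

**Step 5: a common set of kicks.** Divide the $(x,w)$ unit square into cells of side $2^{-10T}$. Each step of (C.1) is 16-Lipschitz in the maximum norm, and (D.1) implies $w_k\ge2^{-2T}$. So a kick from Step 4 for one state yields (D.1) for every state in the same cell.

In each cell containing a corner or window state that satisfies (D.2), fix one such state. Lemma 2, applied to at most $2^{20T}$ sets of kicks, gives $\mathcal L_n$. ∎

### E. Steering the orbit and proof of Theorem 2

**Lemma 4.** *There is $\eta_0>0$ with the following property. For every large multiple $T_0$ of $4N$, there are geometrically growing times $T_0/4<n_0<n_1<\cdots$ and sets of kicks $\mathcal K_j$ with*

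$$\sum_{i\le j}\log\#\mathcal K_i\le\big(I(2^{-\epsilon}d)+O(\epsilon)\big)n_j,\tag{E.1}$$

*such that every $T_0$-ready state admits kicks from $\mathcal K_j$ at the times $n_j$ giving $\liminf w_k\ge\eta_0$.*

*Proof.* With $\lambda^+=\max\{\lambda,0\}$, put

$$T_{j+1}=N\Big\lceil\frac{(1+\epsilon)T_j}N\Big\rceil,\qquad\Delta_j=T_{j+1}-T_j,\qquad n_j=\Big\lfloor\frac{(1-7\epsilon)T_j}{1+\lambda_j^+}\Big\rfloor.$$

Since $\lambda_0<2$, one has $n_j>T_j/4$. All orbits below are auxiliary orbits starting from a ready state at time $T_0/4$, with $\theta_{T_0/4}\in[0,1/2]$.

**Step 1: intervals of shadows.** Let $\xi_0$ be the unkicked shadow, and let $m=\lceil\sqrt{T_0}\rceil$. Let $J_0$ consist of the numbers having the first $T_0-3m$ digits of $\xi_0$, followed by $m+1$ copies of $010$.

An *interval of order $T$* is a subinterval of $J_0$ obtained by filling the positions $T_0+1,\dots,T$ with words from the sets $W_j$ and appending $010$. It has length $2^{-T-3}$. For $\xi$ in such an interval, (D.1) and the markers $010$ give

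$$r(2^k\xi)\ge\begin{cases}T_0^{-4},&T_0/4\le k<T_0-3m,\\ 2^{-N-3},&T_0-3m\le k<T.\end{cases}$$

For $k\le T_0-4m$, the point $2^k\xi$ is within $2^{-m}+q_k$ of the unkicked $\theta_k$. The last $4m$ steps before $T_0$ alter $\log a_k$ by $O(m\log T_0)$. By Lemma 1(c), any orbit with shadow $\xi$ is therefore genuine before $T_0$ and satisfies

$$|\ell_k-\lambda_0k|\le2\epsilon^2T_0\qquad(T_0/4\le k\le T_0).\tag{E.2}$$

For all $T_0/4\le k<T$, it also has $r(\theta_k)\ge\sqrt{q_k}$ and

$$r(\theta_k)\ge c_N\max\{T_0^{-4},\,1.1^{k-T}\}.$$

Suppose two such orbits differ only in their last kick, and their shadows lie in the same interval of order $T$. Then $|\Delta\theta_T|\le1$, so Lemma 1(b) gives $|\Delta\theta_k|\le1.9^{k-T}$. Summing the changes in $\log|\sin\pi\theta_k|$ yields

$$|\Delta\ell_k|\le B_0\,1.5^{k-T}\qquad(k\le T),\tag{E.3}$$

where $B_0$ depends only on $N$. Put $B=4B_0+1$ and $L=B+4N+2\log(1/q_0)+1$.

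**Step 2: successful kicks at stage $j$.** The input is an orbit with kicks at $n_0,\dots,n_{j-1}$, together with an interval $J_j$ of order $T_j$. For $j\ge1$, this interval contains the shadow. Step 4 will verify inductively that

$$\ell_k\le\lambda_j^+k+5\epsilon T_j\qquad(T_0/4\le k\le T_j).\tag{E.4}$$

For $j=0$, this follows from (D.1).

By (E.4), $n_j+\ell_{n_j}\le(1-2\epsilon)T_j$. By (C.4), $2^{-\ell_{n_j}}T_j^{-6}\le\kappa\le1$. Hence

$$s_*=\kappa^{-1}2^{\,n_j-T_j+2\epsilon^2T_j}\in[2^{-T_j},\sigma].$$

For small $q_0$, the expansion factors in Lemma 1(b) lie in $[2^{1-\epsilon^2},2^{1+\epsilon^2}]$. So the kicks $\pm s_*$ move $\theta_{T_j}$ by at least $c2^{\epsilon^2T_j}$, in opposite directions. Since this far exceeds $2^{3m}$, the shadow sweeps across $J_j$ as $s$ ranges over $[-s_*,s_*]$.

Refine $J_j$ one word at a time. For an interval $J$ of order $T<T_{j+1}$, let $\ell(J)$ be the depth at time $T$ of the orbit whose kick puts the shadow at the midpoint of $J$.

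- *First rule:* if $\ell(J)\ge L$, extend $J$ by all words of $W_j$.
- *Second rule:* otherwise, extend $J$ by all words of $W_0$.

Since $I_0=0$, this produces at least $2^{(1-I_j-\epsilon^2)\Delta_j}$ intervals of order $T_{j+1}$, called *targets*. A kick is *successful* if it puts the shadow in the middle third of a target.

By Lemma 1, each middle third corresponds to an interval of kicks of length at least $\kappa^{-1}2^{\,n_j-T_{j+1}-2\epsilon^2T_j}$. As $\Delta_j\ge\epsilon T_j$, the successful kicks fill a fraction at least $2^{-(I_j+5\epsilon)\Delta_j}$ of $[-s_*,s_*]$.

Let $\nu_j$ be the average of the uniform distributions on $[-\sigma2^{-i},\sigma2^{-i}]$, $0\le i\le T_j$. This measure does not depend on the input. It gives the successful kicks probability at least $2^{-(I_j+6\epsilon)\Delta_j}$.

**Step 3: a common set of kicks.** Group the inputs by their previous kicks, by $J_j$, and by the cell of side $2^{-20T_j}$ containing their starting point $(\theta,q)$. There are at most $2^{CT_j}$ groups. Use the targets of one representative for its whole group.

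Each $\Phi_s$ is 3-Lipschitz in the maximum norm. Under the same kick, a member and its representative thus stay within $2^{-16T_j}$ up to time $2T_j$, and their shadows differ by at most $3\cdot2^{-2T_j}$. So a kick successful for the representative puts every member's shadow in the same target, which becomes $J_{j+1}$. By the lower bound on $r(\theta_k)$, their depths up to time $T_{j+1}$ differ by at most 1.

Lemma 2 now gives a set $\mathcal K_j$ serving all groups, with

$$\log\#\mathcal K_j\le(I_j+7\epsilon)\Delta_j.$$

The numbers $I_j$ are nondecreasing, and $T_{j+1}\le(1+O(\epsilon))(1+\lambda_j^+)n_j$. By Proposition 1(i) and (iii), $(1+\lambda_j^+)I_j\le I(2^{-\epsilon}d)$. This proves (E.1).

**Step 4: control of the depth.** Take an orbit obtained after any number of completed stages. Consider one of its blocks of $N$ steps, starting at time $T$ and chosen in stage $i$ by refining $J$. Apply (E.3) to that stage and to every later kick, and add the error 1 from Step 3. This gives

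$$|\ell_T-\ell(J)|\le B_0+1+B_0\sum_{i'>i}1.5^{\,T-T_{i'}}\le B.$$

So first-rule blocks start at depth at least $L-B$, and second-rule blocks at depth at most $L+B$.

By Proposition 1(iv) and Lemma 1(a), a genuine block with a word from $W_i$ changes the depth by an amount within $2\epsilon^2N$ of $\lambda_iN$. In particular, genuine second-rule blocks increase the depth. In one step, the depth decreases by at most 2.

By induction from (E.2), every block therefore starts at depth at least $L-B-2N$, and the depth never falls below $L-B-4N$. By the choice of $L$, the heights stay below $q_0$, so all steps are genuine.

Within a block, the depth changes by at most a constant $C_N$. Second-rule blocks thus end at depth at most $L+B+C_N$, while first-rule blocks in stage $i$ add at most $(\lambda_i+2\epsilon^2)N$. Starting from (E.2), the bound (E.4) passes from $i$ to $i+1$, because $\lambda_i^+\le\lambda_{i+1}^++\epsilon^2$ and

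$$\epsilon^2T_{i+1}+2\epsilon^2\Delta_i+C_N\le5\epsilon\Delta_i.$$

This closes the induction.

Since $n_j\to\infty$, the orbit with all its kicks inherits these bounds. For large $j$, one has $\lambda_j=-\epsilon$, so first-rule blocks reduce the depth by a fixed amount. A second-rule block must then occur, after which $\ell_k\le L+B+2C_N$ forever. Take $\eta_0=2^{-(L+B+2C_N)}$. ∎

**Proof of Theorem 2.** Choose $\epsilon$ so that the coefficient in (E.1) is some $R'<R$. The controller consists of the zero kick sequence and, for each large $n$, the following sequences: one kick from $\mathcal L_n$ at time $n$, followed by kicks from the sets $\mathcal K_j$ of Lemma 4 with $T_0=T(n)$.

The number of initial segments of length $k$ is at most

$$1+\sum_{n<k}CT(n)\,2^{R'k}=2^{R'k+o(k)},$$

so the rate is less than $R$.

If the unkicked orbit has $\liminf q_k\ge q_1^{10}$, use the zero sequence. Otherwise apply Lemma 3 and then Lemma 4. In both cases,

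$$\liminf w_k\ge\min\{q_1^{20},\eta_0\}.$$

Each kick changes only two consecutive pulses, and the kick times grow geometrically. This proves the last assertion of the theorem. ∎
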